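# Estimation of BLP Demand with More Products than Consumers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many consumers are needed to estimate the BLP demand model when market shares are noisy or zero. There are $T$ markets, each with $J$ products and $n$ consumers. The answer depends on how exogeneity is stated. If instruments are uncorrelated with the exponential of unobserved quality, a GMM estimator is asymptotically normal at the parametric rate with no restriction on $J$. It needs only $n\to\infty$ and $n\ge C\ln T$, so the fraction of zero shares may tend to one. If instruments are uncorrelated with unobserved quality itself, a corrected estimator matches GMM with exact shares once $n\ge CJ\ln(JT)$. The classical requirement for a single market is of order $J^2$. Both thresholds are sharp up to constants: at any smaller order, no estimator converges at a polynomial rate. These statements hold for bounded taste heterogeneity, and for Gaussian heterogeneity when $(\ln n)^2\ge C\ln T$. They rest on a version of the share inversion that remains smooth at zero shares, with derivative bounds that do not depend on $J$.

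**Keywords:** Random Coefficients Logit; Zero Market Shares; Market Share Inversion; Bias Correction; Lower Bounds

**JEL codes:** C13, C25, C26, D12, L11.

## 1 Introduction

The random coefficients logit model of Berry, Levinsohn and Pakes (1995, hereafter BLP) is the standard tool for estimating demand from market-level data. Advances in computation now allow it to be fitted to thousands of products. A recent example is the nested pseudo-GMM method of Aguirregabiria, Liu and Luo (2026, hereafter ALL).

Large assortments raise a problem that speed does not solve. The estimator treats observed shares as choice probabilities and takes their logarithms. With many products, each share rests on few purchases and many shares are zero. The usual response is to trim the sample on sales, which is the outcome being explained. ALL, whose limit theory takes shares to be exact, keep 2,900 of 14,364 wines in each market and 76 of 125 markets.

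Several papers study this problem. For a single market, Berry, Linton and Pakes (2004) obtain consistency when $J\ln J/n\to0$ and root-$J$ normality when $J^2/n$ is bounded. For fixed $J$, Freyberger (2015) corrects the leading bias and lets $n$ grow as a power of $T$. Gandhi, Lu and Shi (2023) allow zeros by means of moment inequalities. They impose a lower bound on expected sales, and their point identification comes from "safe" products that sell well. Dubé, Hortaçsu and Joo (2021) attribute zeros to selection, and Lu and Shimizu (2025) assume that demand shocks are sparse. To our knowledge, no existing result gives parametric-rate inference with instruments when every product has vanishing expected sales, or shows how many consumers are necessary.

We answer both questions, in three results.

First, suppose that instruments are uncorrelated with $e^{\xi}$, where $\xi$ is unobserved quality. Then the number of consumers need not grow with the number of products at all (Proposition 2). In a fixed number of markets, a plug-in estimator is asymptotically normal as $n\to\infty$, however fast $J$ grows. With a bias correction, $n\ge C\ln T$ suffices in any number of markets.

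Second, under the usual condition that instruments are uncorrelated with $\xi$, a corrected estimator is asymptotically equivalent to GMM with exact shares once $n\ge CJ\ln(JT)$. We also find the attainable rate below this threshold, up to a constant in the exponent (Proposition 3).

Third, no estimator can lower the order of either threshold (Proposition 4). Under the usual condition, the barrier applies to every mean taste coefficient, including the one on price.

**Table 1: Consumers per Market Needed for the Parametric Rate**

| Result | Exogeneity | Sufficient | Necessary |
|---|---|---|---|
| Berry, Linton and Pakes (2004), $T=1$ | $\xi$ | order $J^2$ | |
| Freyberger (2015), $J$ fixed | $\xi$ | a power of $T$ | |
| Propositions 3 and 4, any $J,T$ | $\xi$ | $CJ\ln(JT)$ | same order |
| Propositions 2 and 4, any $J,T$ | $e^\xi$ | $C\ln T$, with $n\to\infty$ | same order |

*Note:* With Gaussian tastes, our sufficient conditions also include $(\ln n)^2\ge C\ln T$.

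Our starting point is the identity that ALL use for computation. A product's share is its exponentiated mean utility times an index that summarizes competition. Lu, Shi and Tao (2023) use a similar representation. We show that the index is a very smooth function of a few kinds of averages over purchases. It can therefore be estimated at rate $\sqrt n$ even when no individual share can be estimated with small relative error.

We draw on several other literatures. Multiplicative moment conditions are due to Mullahy (1997), and Santos Silva and Tenreyro (2006) made the case for them in gravity models with zeros. Without random coefficients, our first estimator is essentially Mullahy's. Share inversion is an entropic optimal transport problem (Bonnet et al., 2022), and related stability results appear in Genevay et al. (2019), Carlier, Chizat and Laborde (2024) and Goldfeld et al. (2024). Bias correction by unbiased estimation of Taylor terms follows Robins et al. (2008) and Koltchinskii and Li (2023). Harmonic numbers as estimates of logarithms go back to Grassberger (1988). Polynomial approximation and moment matching follow Lepski, Nemirovski and Spokoiny (1999), Jiao et al. (2015) and Wu and Yang (2016).

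Section 2 presents the model and the estimators. Section 3 gives their asymptotic properties and the lower bounds. Section 4 discusses applications, and Section 5 concludes. Proofs are in the Appendix.

## 2 Model and estimators

### 2.1 BLP model

Consumer $i$ in market $t$ obtains utility $\epsilon_{i0t}$ from the outside good. From product $j\in\{1,\dots,J\}$ she obtains

$$u_{ijt}=\delta_{jt}+x_{jt}'\Sigma(\sigma)\nu_{it}+\epsilon_{ijt},\qquad \delta_{jt}=x_{jt}'\beta+\xi_{jt}-\ln J. \tag{1}$$

The vector $x_{jt}$ includes a constant and price. The matrix $\Sigma(\sigma)$ is linear in $\sigma$. The vector $\nu_{it}$ collects taste shocks and demographics and has known distribution $F_t$. The $\epsilon_{ijt}$ are i.i.d. Type I extreme value. The term $-\ln J$ only relabels the intercept. We write $\theta=(\beta,\sigma)\in\Theta$, with true value $\theta_0$, and $s_t=(s_{0t},\dots,s_{Jt})$ for the choice probabilities.

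The researcher observes $x_{jt}$, instruments $z_{jt}$, and the sales $Y_{jt}$ generated by $n$ consumers per market. For simplicity $n$ is even. Observed shares are $\hat s_{jt}=Y_{jt}/n$. Given the $\sigma$-field $\mathcal F$ generated by all $(x_{jt},z_{jt},\xi_{jt})$, the $nT$ choices are independent. Prices may depend on $\xi$ in any way.

We consider an additive and a multiplicative exogeneity condition:

$$\text{(A)}\quad \mathbb E\Big[\frac1J\sum_j z_{jt}\,\xi_{jt}\Big]=0,\qquad\qquad \text{(M)}\quad \mathbb E\Big[\frac1J\sum_j z_{jt}\,(e^{\xi_{jt}}-1)\Big]=0 .$$

Neither implies the other. If $\xi_{jt}$ has a common distribution independent of $z_{jt}$, with the required means finite, both hold and their parameters differ only in the intercept.

Limits are taken along an arbitrary sequence of values $(n,J,T)$ and data-generating processes, with the dimensions of $x$, $z$, $\nu$ and $\theta$ fixed. Positive constants $c$ and $C$ may change from line to line and never depend on $(n,J,T)$. The Euclidean norm is $|\cdot|$.

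**Assumption 1.** *The set $\Theta$ is compact and convex. For some $B\ge1$, all entries of $x_{jt}$ and $z_{jt}$ lie in $[-B,B]$, and $\int e^{p|\nu|}dF_t\le e^{Bp(1+p)}$ for all $p\ge0$.* ■

This covers Gaussian tastes. We say that tastes are *bounded* if also $|\nu|\le B$.

**Assumption 2.** *For some $\underline s\in(0,1/2]$:*

- *(M) $s_{0t}\ge2\underline s$ in every market.*
- *(A) In every market, $s_{jt}\ge\underline s/J$ for $j\ge1$, and either $s_{0t}\ge\underline s$ or $\sum_jz_{jt}=0$.* ■

Version (M) places no lower bound on inside shares. In version (A), demeaned instruments allow arbitrary market effects in $\xi$, which then absorb the intercept. This case covers the other parameters in the setting of Berry, Linton and Pakes (2004), where the outside share is itself of order $1/J$.

### 2.2 A representation of the model in levels

Fix a market and drop $t$. Put $w_0=0$ and $w_j=(1,x_j,z_j)$, all in the cube $\mathcal W=[-B,B]^d$. For $w=(w^1,x,z)$, let $K(w,\nu)=\exp\{x'\Sigma(\sigma)\nu\}$. For a vector $v$ and a function $f$, write $\langle v,f\rangle=\sum_{j=0}^Jv_jf(w_j)$.

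Let $a_j=e^{\delta_j}/\sum_{l=0}^Je^{\delta_l}$, with $\delta_0=0$. The demand system is

$$s_j=a_j\,e^{h(w_j)},\qquad e^{h(w)}=\int\frac{K(w,\nu)}{\langle a,K(\cdot,\nu)\rangle}\,dF(\nu). \tag{2}$$

The competition index of ALL is $h+\ln a_0$. Unlike its logarithm, equation (2) makes sense on the closed simplex $\Delta$. Proposition 1 shows that it determines $a$, and hence $h$, from any $s\in\Delta$ and $\sigma$.

The market's moment under (M) is $g^M(\theta)=\Phi^M(s,\theta)$, where

$$\Phi^M(s,\theta)=\sum_{j=1}^Jz_j\Big\{\frac{s_j}{s_0}\,e^{h(w_0)-h(w_j)-x_j'\beta}-\frac1J\Big\}. \tag{3}$$

For (A), set $x_0=0$, $\zeta_j=z_j/J$ and $\zeta_0=-\sum_{j\ge1}\zeta_j$. The moment is $g^A(\theta)=L(s)+\Phi^A(s,\theta)$, where

$$L(s)=\zeta_0\ln s_0+\sum_{j=1}^J\zeta_j\ln(Js_j),\qquad \Phi^A(s,\theta)=-\sum_{j=0}^J\zeta_j\{h(w_j)+x_j'\beta\}. \tag{4}$$

At the true $s$ and $\theta_0$, these moments equal the averages inside (M) and (A). We consider $\Phi^A$ on $\mathcal S=\Delta$ and $\Phi^M$ on $\mathcal S=\{s\in\Delta:s_0\ge\underline s\}$.

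Fix an integer $m>d/2$. For $f\in C^m(\mathcal W)$ and $v\in\mathbb R^{J+1}$, define

$$\|f\|=\sum_{|\alpha|\le m}\frac{\|\partial^\alpha f\|_\infty}{\alpha!},\qquad \|v\|_*=\sup_{\|f\|\le1}|\langle v,f\rangle| .$$

The first norm satisfies $\|f_1f_2\|\le\|f_1\|\|f_2\|$. The seminorm $\|\cdot\|_*$ compares share vectors only through smooth averages. A *direction* is a pair $y=(v,\vartheta)$ of changes in $s$ and $\theta$ with $\sum_jv_j=0$. Its size is $|y|_*=\|v\|_*+|\vartheta|$.

**Proposition 1.** *Under Assumption 1:*

*(a) For every $s\in\Delta$ and $\theta\in\Theta$, system (2) has a unique solution $a\in\Delta$.*

*(b) Each $\Phi\in\{\Phi^M,\Phi^A\}$ is infinitely differentiable on $\mathcal S\times\Theta$, up to the boundary. For all $r\ge1$,*

$$\big|D^r\Phi(s,\theta)[y_1,\dots,y_r]\big|\le r!\,A_r^r\prod_{i=1}^r|y_i|_*,\qquad A_r=Ae^{\varpi r}. \tag{5}$$

*The constants $A$ and $\varpi$ do not depend on $J$ or $s$, and $\varpi=0$ if tastes are bounded. The same holds for $h$ on $\Delta\times\Theta$, measured in $\|\cdot\|$.* ■

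*Proof:* See Appendix A.1.

Sampling error satisfies $\|\hat s-s\|_*=O_p(n^{-1/2})$ for every $J$ (Lemma 1). Hence $h$ and both functions $\Phi$ can be estimated accurately with many zeros. The only term that cannot is $L$.

### 2.3 The GMM estimator with exact shares

Under either condition, let $g(\theta)$ be the average of the market moments $g_t(\theta)$ at the true probabilities. Fix a positive definite matrix $W$. The infeasible estimator $\theta^*$ minimizes $g'Wg$ over $\Theta$. We assume that this benchmark problem is regular.

**Assumption 3.** *(a) $\theta_0$ stays bounded away from the boundary of $\Theta$. (b) With probability approaching one, $|g(\theta)-g(\theta_0)|\ge c|\theta-\theta_0|$ for all $\theta\in\Theta$. (c) $\partial g(\theta_0)/\partial\theta'\to_p\Gamma$. (d) $g(\theta_0)=O_p(1/\rho)$ for a rate $\rho\to\infty$ with $\rho\le\sqrt{JT}$.* ■

Part (b) holds if $g$ and its Jacobian converge uniformly to a limit whose only zero is $\theta_0$ and whose Jacobian has full rank there. This is the identification assumption of ALL together with the usual rank condition. It is a real restriction on the instruments (Jin and Xie, 2026). It does not limit $J$: splitting every product into the same number of copies leaves $g(\theta)-g(\theta_0)$ unchanged.

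Exogeneity enters through part (d). Typically $\rho=\sqrt{JT}$ if shocks are weakly dependent across products, and $\rho=\sqrt T$ if they have a common component. We write $\Lambda=(\Gamma'W\Gamma)^{-1}\Gamma'W$.

### 2.4 Our estimators

Let $\Pi$ map a share vector into $\mathcal S$ by mixing it with the point mass on the outside good, using the smallest possible weight. It leaves vectors in $\mathcal S$ unchanged.

**Definition 1.** The **plug-in estimate** of $\Phi(s,\theta)$ is $\hat\Phi(\theta)=\Phi(\Pi\hat s,\theta)$.

For the **corrected estimate of order $k\ge1$**, list the $n$ choices in random order and divide them into halves. Apply $\Pi$ to the shares of the first half to obtain $\tilde s$. For each $r\le k$, take $r$ disjoint blocks of $\lfloor n/2r\rfloor$ choices from the second half, with shares $\hat s^{r,1},\dots,\hat s^{r,r}$. Compute

$$\Phi(\tilde s,\theta)+\sum_{r=1}^k\frac1{r!}D_s^r\Phi(\tilde s,\theta)\big[\hat s^{r,1}-\tilde s,\dots,\hat s^{r,r}-\tilde s\big]. \tag{6}$$

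Exchange the halves and average the two results to obtain $\hat\Phi(\theta)$.

The **full correction** uses $k=\lfloor c_0n\rfloor$ for bounded tastes and $k=\lfloor c_0\ln n\rfloor$ otherwise, with $c_0$ a sufficiently small constant. ■

Only aggregate sales are needed. Lemma 2 shows that the bias is $O(b_n)$, where

$$b_n=\begin{cases}n^{-1}&\text{plug-in},\\ n^{-(k+1)/2}&\text{fixed order }k,\\ e^{-cn}&\text{full correction, bounded tastes},\\ e^{-c(\ln n)^2}&\text{full correction, other tastes}.\end{cases} \tag{7}$$

**Definition 2.** Each estimator $\hat\theta$ minimizes $\hat g'W\hat g$ over $\Theta$, where $\hat g=T^{-1}\sum_t\hat g_t$.

- The **multiplicative estimator** uses $\hat g_t=\hat\Phi^M_t$.
- The **additive estimator** uses $\hat g_t=\hat L_t+\hat\Phi^A_t$ with the full correction. Here $\hat L_t$ replaces each $\ln s_{jt}$ in (4) by $\mathsf H(Y_{jt})-\mathsf H(n)$, where $\mathsf H(y)=\sum_{i=1}^y1/i$ and $\mathsf H(0)=0$. ■

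## 3 Asymptotic properties

### 3.1 Multiplicative exogeneity

Let $\bar\rho=\min\{\rho,\sqrt{nT}\}$. The first-order effect of sampling consumers is

$$\bar\psi=\frac1T\sum_t\psi_t,\qquad \psi_t=D_s\Phi^M_t(s_t,\theta_0)[\hat s_t-s_t].$$

**Proposition 2.** *Let Assumptions 1, 2(M) and 3 hold and let $n\to\infty$. No condition is placed on $J$. The multiplicative estimator has the following properties.*

*(a) $\hat\theta-\theta_0=O_p(1/\bar\rho+b_n)$. Moreover, $\bar\rho\,b_n\to0$ in each of these cases:*

- *plug-in, if $T/n\to0$;*
- *fixed order $k$, if $T/n^k\to0$;*
- *full correction, if $(\ln n)^2\ge C\ln T$, or if tastes are bounded and $n\ge C\ln T$, for a sufficiently large $C$.*

*(b) Suppose that $\bar\rho\,b_n\to0$, that $\bar\rho\,g(\theta_0)\to_dN(0,\Omega_\xi)$, and that $\bar\rho^2\operatorname{Var}(\bar\psi\mid\mathcal F)\to_p\Omega_s$. Then*

$$\bar\rho\,(\hat\theta-\theta_0)\to_dN\big(0,\ \Lambda(\Omega_\xi+\Omega_s)\Lambda'\big).$$

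*(c) Suppose also that markets are independent, $T\to\infty$, $\mathbb Eg_t(\theta_0)=0$ and $\mathbb E|g_t(\theta_0)|^4\le CT^2/\rho^4$. Then standard errors clustered by market are valid:*

$$\frac{\bar\rho^2}{T^2}\sum_t\hat g_t(\hat\theta)\hat g_t(\hat\theta)'\to_p\Omega_\xi+\Omega_s.\qquad ■$$

*Proof:* See Appendix A.3.

When $\rho=\sqrt{JT}$, the rate is $\sqrt{T\min\{n,J\}}$. At most $n$ products have positive sales in a market, so the fraction of zeros tends to one when $J/n\to\infty$. The rate $\sqrt{nT}$ cannot be exceeded, because even with $\xi\equiv0$ the data are $nT$ draws from a regular parametric model.

### 3.2 Additive exogeneity

With few consumers per product, the relevant quantity is

$$\ell=\min\Big\{n,\ \frac{\ln(JT)}{\ln\big(e+(J/n)\ln(JT)\big)}\Big\}. \tag{8}$$

For this regime we use a variant of the estimator. Suppose that $Js_{jt}\le\bar s$ for $j\ge1$, with $\bar s$ known. Write $(y)_r=y(y-1)\cdots(y-r+1)$ and $k'=\lfloor c_1\ell\rfloor$, with $c_1$ sufficiently small. The **polynomial version** of the additive estimator replaces $\ln(Js_{jt})$, for $j\ge1$, by

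$$P(Y_{jt})=\ln\bar s-\sum_{i=1}^{k'}\frac1i\sum_{r=0}^i\binom ir\Big(-\frac J{\bar s}\Big)^r\frac{(Y_{jt})_r}{(n)_r}. \tag{9}$$

**Proposition 3.** *Let Assumptions 1, 2(A) and 3 hold.*

*(a) Let $n\ge CJ\ln(JT)$ for a sufficiently large $C$. If tastes are not bounded, let also $(\ln n)^2\ge C\ln T$. Then the additive estimator satisfies $\hat\theta-\theta^*=o_p(1/\rho)$.*

*(b) Let tastes be bounded, $Js_{jt}\le\bar s$ for $j\ge1$, and $\ell\to\infty$. Then the polynomial version satisfies $\hat\theta-\theta_0=O_p(1/\rho+e^{-c\ell})$.* ■

*Proof:* See Appendix A.4.

In part (a), sampling error has no effect on the limit distribution. In a single market the requirement is $n\ge CJ\ln J$, also for Gaussian tastes. Part (b) gives consistency even in some cases with $n/J\to0$.

### 3.3 Lower bounds

**Proposition 4.** *Let $J$ be even.*

*(a) Take any model with $J/2$ products that satisfies (A), Assumptions 1 and 2(A), and $Js_{jt}\le\bar s$ for $j\ge1$. Fix a vector $\gamma$ with $|x_{jt}'\gamma|\le1$, and let $n\le J\ln(JT)$. Splitting each product in two yields two models with $J$ products such that:*

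- *both satisfy the same conditions, with changed constants;*
- *they share $\sigma$, and their values of $\beta$ differ by $\varepsilon\gamma$ with $\varepsilon\ge e^{-C\ell}$;*
- *the distributions of their data are within $1/(JT)$ in total variation.*

*In both models, $g(\theta)-g(\theta_0)$ is the same function of $(\beta-\beta_0,\sigma)$ as in the original model, and $g(\theta_0)$ changes by $O_p((JT)^{-1/2})$.*

*(b) There are two logit models satisfying (M) and Assumptions 1, 2(M) and 3, with $\rho=\sqrt T$, whose slope coefficients differ by at least $2^{-n-4}$ and whose data have the same distribution.* ■

*Proof:* See Appendix A.5.

In each part, any estimator misses the truth by at least half the stated gap, in one of the two models, with probability at least $1/2-1/(2JT)$. Three conclusions follow.

1. Under (A), if $n=o(J\ln(JT))$ then $\ell=o(\ln(JT))$. No estimator converges at a polynomial rate in $JT$, although exact shares would be as informative as in the original model.
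2. Under (A), with bounded tastes, shares of order $1/J$ and $\rho=\sqrt{JT}$, the best rate for $n\le J\ln(JT)$ lies between $e^{-C\ell}$ and $e^{-c\ell}$. Consistent estimation is possible exactly when $\ell\to\infty$, that is, when $n\to\infty$ and $n\ge J\,(JT)^{-o(1)}$.
3. Under (M), with market-level shocks allowed, no estimator converges at a polynomial rate in $T$ if $n=o(\ln T)$.

Thus some further restriction is unavoidable in sparse data. It may be the presence of safe products, as in Gandhi, Lu and Shi (2023), or it may be condition (M).

## 4 Implications for applications

**Remark 1 (Computation).** Products without sales have $a_j=0$ and drop out of the inversion. The plug-in estimator therefore inverts at most $\min\{n,J\}$ inside shares per market, by any existing method. Products without sales remain in the moments, through the term $-z_j/J$ in (3). Trimming omits exactly this term.

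**Remark 2 (Elasticities of products without sales).** Let $\pi_j(\nu)=e^{-h(w_j)}K(w_j,\nu)/\langle s,e^{-h}K(\cdot,\nu)\rangle$. Then

$$\frac{\partial\ln s_j}{\partial x_j}=\int(\beta+\Sigma(\sigma)\nu)\,\{1-s_j\pi_j(\nu)\}\,\pi_j(\nu)\,dF(\nu).$$

The right side is defined when $s_j=0$. By Proposition 1, evaluating it at $(\hat s,\hat\theta)$ changes it by at most $C(\|\hat s-s\|_*+|\hat s_j-s_j|+|\hat\theta-\theta_0|)$. Also $\max_j|\hat s_j-s_j|\le|\hat s-s|=O_p(n^{-1/2})$. In any given market, all $J$ own-price elasticities are thus estimated with uniform error $O_p(n^{-1/2}+|\hat\theta-\theta_0|)$.

## 5 Conclusion

The amount of data that the BLP model requires depends on whether exogeneity is imposed on unobserved quality or on its exponential. In the first case, the parametric rate requires of order $\ln(JT)$ consumers per product. In the second, it requires of order $\ln T$ consumers per market, whatever the number of products. A researcher who assumes that $\xi$ is independent of the instruments can use the second result and keep every product in the sample.

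The analysis has limits. We assume identification with exact shares, bounded characteristics and exact integration over tastes. We do not optimize constants or report simulations. For Gaussian tastes, our upper and lower bounds do not meet when $\ln T$ is of larger order than $(\ln n)^2$.

## Appendix A: Proofs

### A.1 Proof of Proposition 1

We solve the system, invert its linearization, bound all higher derivatives, and then pass to the moment functions and the boundary.

**Step 1. Solution and size of $h$.**

For every $a\in\Delta$, $e^h$ is positive and finite. So $a_j=0$ exactly when $s_j=0$. On the support of $s$, with $a\propto e^\delta$, system (2) is the first-order condition for maximizing

$$\sum_js_j\delta_j-\int\ln\sum_je^{\delta_j}K(w_j,\nu)\,dF .$$

This function is strictly concave modulo constants. It differs by a bounded amount from $\sum_js_j\delta_j-\ln\sum_je^{\delta_j}$, so it has a maximizer, unique modulo constants. This is the inversion of Berry (1994), and it proves (a). The map $(a,\theta)\mapsto(s,\theta)$ is a continuous bijection of a compact set, so $a$ and $h$ are continuous in $(s,\theta)$.

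Assumption 1 gives

$$K(w,\nu)\ge e^{-C|\nu|},\qquad \|K(\cdot,\nu)\|\le Ce^{C|\nu|}. \tag{A1}$$

Hence $e^{-C|\nu|}\le\langle a,K\rangle\le Ce^{C|\nu|}$. By (2) and Jensen's inequality, $e^h\ge c$ and $\|e^h\|\le C$. Therefore $\|h\|\le C$.

**Step 2. The linearized system.**

For $f\in C^m(\mathcal W)$, define

$$G(f,s,\sigma)=\langle s,e^{-f}\rangle\,e^{-f}\int\frac{K(\cdot,\nu)}{\langle s,e^{-f}K(\cdot,\nu)\rangle}\,dF(\nu)-1 .$$

Then $G(h,s,\sigma)=0$. Conversely, if $G=0$ at a real $f$, pairing with $s$ gives $\langle s,e^{-f}\rangle=1$. So $a_j=s_je^{-f(w_j)}$ solves (2), and $f=h$.

For $s$ in the interior of $\Delta$, $G$ is infinitely differentiable. Indeed, by (A1) each derivative of the integrand is locally dominated by some $Ce^{C|\nu|}$. The derivative in $f$ at $h$ is $-\mathcal L$, where

$$\mathcal Lu=u-Mu+\langle a,u\rangle,\qquad Mu(w)=\sum_{l=0}^JM_l(w)u(w_l),$$

$$M_l(w)=a_l\,e^{-h(w)}\int\frac{K(w,\nu)K(w_l,\nu)}{\langle a,K\rangle^2}\,dF .$$

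By (2), $\sum_lM_l(w)=1$. By Step 1, $M_l(w)\ge ca_l$ and $\|Mu\|\le C\|u\|_\infty$.

For real $u$, let $\operatorname{osc}u=\max u-\min u$. The lower bound on $M_l$ gives $\operatorname{osc}Mu\le(1-c)\operatorname{osc}u$. If $\mathcal Lu=f$, it follows that $\operatorname{osc}u\le\operatorname{osc}f/c$. Since $|u-Mu|\le\operatorname{osc}u$, we also have $|\langle a,u\rangle|\le\|f\|_\infty+\operatorname{osc}u$. Thus $\|u\|_\infty\le C\|f\|_\infty$. The identity $u=f+Mu-\langle a,u\rangle$ then gives $\|u\|\le C\|f\|$.

The operator $\mathcal L$ is the identity plus an operator of finite rank. It is therefore invertible, with $\|\mathcal L^{-1}\|\le C$, also on complex functions. By the implicit function theorem, $h$ is infinitely differentiable at interior $s$.

**Step 3. Higher derivatives.**

Fix an interior $s$, an order $r$ and a direction $y$ with $|y|_*\le1$. Evaluate $G$ at $f=h+u$ and $(s,\theta)+\tau y$. Write the result as $\int G_\nu(u,\tau)\,dF$, and allow complex $u$ and $\tau$ in $G_\nu$.

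The denominator in $G_\nu$ is at least $e^{-C|\nu|}$ at the origin. For $\|u\|+|\tau|\le1$ it changes by at most $Ce^{C|\nu|}(\|u\|+|\tau|)$. So for $\kappa(\nu)=C_0e^{C_0|\nu|}$ with $C_0$ large, $G_\nu$ is holomorphic and has norm at most $\kappa(\nu)$ on $\|u\|+|\tau|\le1/\kappa(\nu)$.

Let $\bar\kappa=(\int\kappa^{r+1}dF)^{1/(r+1)}\ge1$. By Assumption 1, $\bar\kappa\le Ce^{Cr}$, and $\bar\kappa\le C$ for bounded tastes. Let $G_i$ be the homogeneous Taylor term of $G$ of degree $i$. Cauchy's estimate for each $\nu$, followed by Hölder's inequality, gives

$$\|G_i(u,\tau)\|\le\bar\kappa^{\,i+1}(\|u\|+|\tau|)^i,\qquad 1\le i\le r .$$

Consider the truncated equation

$$u=\mathcal L^{-1}\Big\{G_1(0,\tau)+\sum_{i=2}^rG_i(u,\tau)\Big\}. \tag{A2}$$

Set $R=c_2/\bar\kappa^3$ and $\tau_0=c_2R/\bar\kappa^2$, with $c_2\le1/6$. On $\|u\|+|\tau|\le3R$, the sum in (A2) has norm at most $18\bar\kappa^3R^2=18c_2R$. By Cauchy's estimate, the sum is $18c_2$-Lipschitz in $u$ when $\|u\|\le R$ and $|\tau|\le R$. Also $\|G_1(0,\tau)\|\le c_2R$ for $|\tau|\le\tau_0$.

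For small $c_2$ and $|\tau|\le\tau_0$, the right side of (A2) is therefore a contraction of the ball $\|u\|\le R$ into itself. Its fixed point $u_r(\tau)$ is holomorphic in $\tau$, as a uniform limit of polynomial iterates.

Matching powers of $\tau$ determines the first $r$ Taylor coefficients of a solution recursively from $G_1,\dots,G_r$. Hence $u_r(\tau)$ has the same first $r$ coefficients as the true change in $h$ along $\tau y$. By Cauchy's estimate, the $r$th has norm at most $R\tau_0^{-r}\le(C\bar\kappa^5)^r$.

**Step 4. Moment functions and the boundary.**

Treating $x$ and $z$ as coordinate functions on $\mathcal W$,

$$\Phi^M=\frac{e^{h(w_0)}}{s_0}\langle s,ze^{-h-x'\beta}\rangle-\frac1J\sum_jz_j,\qquad s_0=\langle s,1-w^1\rangle .$$

In $\Phi^A$ we have $\sum_j|\zeta_j|\le C$. So for $s\in\mathcal S$, either function, evaluated at $h+u$ and $(s,\theta)+\tau y$, is holomorphic and bounded by $C$ on $\|u\|+|\tau|\le c$. Take $c_2\le c/2$ and substitute $u_r(\tau)$. The $r$th Taylor coefficient of $\Phi$ along $y$ is then at most $C\tau_0^{-r}$.

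Passing from one direction to $r$ distinct directions by polarization costs a factor $r^r/r!\le e^r$. This proves (5) at interior points, for $\Phi$ and for $h$.

All derivatives are bounded on the interior of a convex set. They are therefore Lipschitz and extend continuously to its closure. The functions themselves are continuous there by Step 1. So (5) and Taylor's formula hold up to the boundary. Q.E.D.

### A.2 Three lemmas

In Lemmas 1 and 2, expectations are conditional on $\mathcal F$.

**Lemma 1.** *If $\hat s$ is the share vector of $n'$ consumers, then $(\mathbb E\|\hat s-s\|_*^p)^{1/p}\le C\sqrt{p/n'}$ for all $p\ge1$. The same holds for $\Pi\hat s$, under Assumption 2(M) in the multiplicative case.*

*Proof.* The unit ball of $C^m(\mathcal W)$ is bounded in the Sobolev space $H^m(\mathcal W)$. Since $m>d/2$, point evaluations are uniformly bounded in the dual of that Hilbert space. So $\|\hat s-s\|_*$ is at most $C$ times the norm of an average of $n'$ independent, centered, bounded Hilbert-space vectors. Its mean is thus at most $C/\sqrt{n'}$. One consumer changes it by at most $2/n'$, and McDiarmid's inequality gives the moment bound.

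If $\Pi\hat s\ne\hat s$, then $|\hat s_0-s_0|\ge\underline s$, so $\|\hat s-s\|_*\ge c$. Since always $\|\Pi\hat s-\hat s\|_*\le2$,

$$\|\Pi\hat s-\hat s\|_*\le C\min\{\|\hat s-s\|_*,\ \|\hat s-s\|_*^2\}. \tag{A3}$$

This proves the last claim. ■

**Lemma 2.** *Let $R_t=\hat\Phi_t(\theta_0)-\Phi_t(s_t,\theta_0)-D_s\Phi_t(s_t,\theta_0)[\hat s_t-s_t]$. Under Assumptions 1 and 2, for large $n$,*

$$|\mathbb ER_t|\le Cb_n,\qquad \mathbb E|R_t|^2\le\frac C{n^2},\qquad \mathbb E\sup_\theta\big|\partial_\theta\hat\Phi_t(\theta)-\partial_\theta\Phi_t(s_t,\theta)\big|^2\le\frac Cn .$$

*Proof.* For the plug-in estimate, (5) and (A3) give $|R_t|\le C\|\hat s-s\|_*^2$. They also bound the supremum by $C\|\hat s-s\|_*$. Lemma 1 finishes this case.

For the corrected estimate, put $\eta=\|\tilde s-s\|_*$. For each $r$, the blocks are independent given the first half, and each has at least $n/4r$ consumers. By Lemma 1,

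$$\mathbb E\prod_{l=1}^r\|\hat s^{r,l}-\tilde s\|_*^2\le\mathbb E\,(Cr/n+2\eta^2)^r\le(Cr/n)^r .$$

Let $q_r=C_1A_r\sqrt{r/n}$ with $C_1$ large. By (5), the $r$th term of (6) has $L^2$ norm at most $q_r^r$. So does the supremum over $\theta$ of its $\theta$-derivative, because $(r+1)A_{r+1}^{r+1}\le(CA_r)^r$.

Take $c_0$ small and $n$ large. With bounded tastes, $q_r\le1/2$ for $r\le k+1$, so $q_r^r\le Cr2^{-r}/n$ for $r\ge2$. With other tastes, $q_r\le n^{-1/4}$ for $r\le k+1$, and we bound the terms $r=2,3$ directly. In both cases $\sum_{r=2}^kq_r^r\le C/n$. The third bound follows, since the term $r=0$ contributes at most $C\eta$ and $q_1\le C/\sqrt n$.

The terms $r=0,1$ sum to $\Phi(s)+D_s\Phi(s)[\hat s^{1,1}-s]$, up to an error of at most $C\eta^2+C\eta\|\hat s^{1,1}-s\|_*$. Averaging over the two halves turns $\hat s^{1,1}$ into $\hat s$. This gives the second bound.

Given the first half, the mean of (6) is the Taylor polynomial of $\Phi$ of degree $k$ around $\tilde s$, evaluated at $s$. Both points lie in the convex set $\mathcal S$. The bias is therefore at most $A_{k+1}^{k+1}\mathbb E\eta^{k+1}\le q_{k+1}^{k+1}$. This is $O(n^{-(k+1)/2})$ for fixed $k$. For the full correction it is at most $2^{-(k+1)}$ or $n^{-(k+1)/4}$, which gives (7). ■

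Markets are independent given $\mathcal F$, so Lemma 2 implies

$$\frac1T\sum_tR_t=O_p\Big(b_n+\frac1{n\sqrt T}\Big). \tag{A4}$$

The linear term in the definition of $R_t$ is an average of $n$ independent, centered terms, each bounded by $C$ because of (5). Its average over markets is $O_p((nT)^{-1/2})$.

**Lemma 3.** *Under Assumptions 1–3, if $n\to\infty$ and $\hat g(\theta_0)\to_p0$, then $\hat\theta-\theta_0=-(\Lambda+o_p(1))\hat g(\theta_0)$. Likewise, $\theta^*-\theta_0=-(\Lambda+o_p(1))g(\theta_0)$.*

*Proof.* Neither $L$ nor its estimate depends on $\theta$. So Lemma 2 gives $\sup_\theta|\partial_\theta\hat g-\partial_\theta g|\to_p0$. By convexity of $\Theta$ and Assumption 3(b), with probability approaching one,

$$|\hat g(\theta)-\hat g(\theta_0)|\ge\tfrac c2|\theta-\theta_0|\quad\text{for all }\theta .$$

Minimization gives $|\hat g(\hat\theta)|\le C|\hat g(\theta_0)|$. Hence $|\hat\theta-\theta_0|\le C|\hat g(\theta_0)|$, and $\hat\theta$ is interior with probability approaching one.

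By (5), $\partial_\theta g$ is Lipschitz. So $\partial_\theta\hat g\to_p\Gamma$ uniformly between $\theta_0$ and $\hat\theta$. The matrix $\Gamma$ has full column rank by Assumption 3(b). Expanding $\hat g(\hat\theta)$ in the first-order condition $\partial_\theta\hat g(\hat\theta)'W\hat g(\hat\theta)=0$ proves the claim. The same argument applies to $g$. ■

### A.3 Proof of Proposition 2

**Part (a).** By (A4),

$$\hat g(\theta_0)=g(\theta_0)+\bar\psi+O_p(b_n)+o_p(1/\bar\rho).$$

Lemma 3 gives the rate. The three cases follow from (7) and $\bar\rho\le\sqrt{nT}$.

**Part (b).** Given $\mathcal F$, $\bar\rho\bar\psi$ is a sum of independent centered terms, each at most $C/\sqrt{nT}\to0$ in size. Its conditional characteristic function therefore converges in probability to that of $N(0,\Omega_s)$. Since $g(\theta_0)$ is $\mathcal F$-measurable, iterated expectations give

$$\bar\rho\{g(\theta_0)+\bar\psi\}\to_dN(0,\Omega_\xi+\Omega_s).$$

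Now apply Lemma 3.

**Part (c).** The vectors $X_t=\bar\rho\{g_t(\theta_0)+\psi_t\}/\sqrt T$ are independent and centered, with bounded fourth moments. So the variance of $T^{-1/2}\sum_tX_t$ converges to that of its limit, $\Omega_\xi+\Omega_s$. By Chebyshev's inequality, $T^{-1}\sum_tX_tX_t'$ has the same limit in probability.

Finally, $\bar\rho\,\hat g_t(\hat\theta)/\sqrt T$ differs from $X_t$ by at most

$$\frac{\bar\rho}{\sqrt T}\Big(|R_t|+\sup_\theta|\partial_\theta\hat g_t|\,|\hat\theta-\theta_0|\Big).$$

By Lemma 2 and (5), the average square of this difference is $O_p(1/n+1/T)$. Q.E.D.

### A.4 Proof of Proposition 3

**Step 1. Harmonic numbers.**

Let $Y$ be binomial with parameters $(n,p)$. From $\mathsf H(y)=\int_0^1\{1-(1-u)^y\}\,du/u$ we obtain

$$\mathbb E[\mathsf H(Y)-\mathsf H(n)]-\ln p=\int_p^1\frac{(1-u)^n}u\,du\in\Big[0,\frac{e^{-np}}{np}\Big].$$

Adding a consumer who chooses $j$ changes $\sum_j\zeta_j\mathsf H(Y_j)$ by $\zeta_j/(Y_j'+1)$, where $Y_j'$ is binomial with parameters $(n-1,s_j)$. Moreover,

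$$\mathbb E(Y_j'+1)^{-2}\le2\,\mathbb E\{(Y_j'+1)(Y_j'+2)\}^{-1}\le2/(ns_j)^2 .$$

By the Efron–Stein inequality and Assumption 2(A),

$$\mathbb E\big[|\hat L-\mathbb E(\hat L\mid\mathcal F)|^2\mid\mathcal F\big]\le\frac2n\sum_{j=0}^J\frac{|\zeta_j|^2}{s_j}\le\frac Cn .$$

**Step 2. Part (a).**

Since $\rho\to\infty$, we have $JT\to\infty$ and so $n/J\to\infty$. Step 1 and (A4) give

$$\hat g(\theta_0)-g(\theta_0)=O_p\big(e^{-\underline sn/J}+(nT)^{-1/2}+b_n\big).$$

For large $C$, each term is $o((JT)^{-1/2})$. For unbounded tastes this uses $\ln(JT)\le\ln n+(\ln n)^2/C$. Since $\rho\le\sqrt{JT}$, Lemma 3 proves (a).

**Step 3. Part (b).**

We condition on $\mathcal F$. Because $\mathbb E(Y_j)_r=(n)_rs_j^r$,

$$\mathbb EP(Y_j)=\ln\bar s-\sum_{i=1}^{k'}\frac{(1-Js_j/\bar s)^i}i .$$

This is within $Ce^{-c\ell}$ of $\ln(Js_j)$, since $Js_j\in[\underline s,\bar s]$.

For the variance, the identity $(Y)_r^2=\sum_i\binom ri^2i!\,(Y)_{2r-i}$ gives $\mathbb E(Y_j)_r^2\le(ns_j)^r(ns_j+r)^r$. Also $(n)_r\ge(n/e)^r$. Hence

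$$\mathbb E\Big[\Big(\frac J{\bar s}\Big)^r\frac{(Y_j)_r}{(n)_r}\Big]^2\le\{C(1+rJ/n)\}^r .$$

For $j\ne l$, the covariance of $(Y_j)_r$ and $(Y_l)_r$ is $\{(n)_{2r}-(n)_r^2\}s_j^rs_l^r\le0$. After splitting each coordinate of the instruments into positive and negative parts, we may therefore drop covariances.

The coefficients $\binom ri/i$ in (9) sum to at most $2^{k'+1}$. So the standard deviation of each coordinate of $T^{-1}\sum_t\sum_{j\ge1}\zeta_{jt}P(Y_{jt})$ is at most

$$C\,\{C(1+k'J/n)\}^{k'/2}\,(JT)^{-1/2}.$$

By (8), $k'\le\ell\le\ln(JT)$. For small $c_1$, the middle factor is at most $(JT)^{1/4}$. The standard deviation is thus at most $Ce^{-\ell/4}$.

The outside good and $\hat\Phi^A$ contribute $O_p(e^{-cn}+(nT)^{-1/2})$, by Step 1 and (A4). We have $n\ge\ell$. If $J/n>\sqrt{JT}$, then $\ell\le2$, which is eventually excluded. Otherwise $nT\ge\sqrt{JT}\ge e^{\ell/2}$. So $\hat g(\theta_0)-g(\theta_0)=O_p(e^{-c\ell})$, and Lemma 3 proves (b). Q.E.D.

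### A.5 Proof of Proposition 4

Both constructions use $u=\frac45\cos\phi$, with $\phi\in[0,2\pi)$, and the Fourier series

$$\ln(1\pm u)=-\ln\tfrac54-2\sum_{r\ge1}\frac{(\mp1/2)^r}r\cos r\phi,\qquad \frac1{1+u}=\frac53\Big\{1+2\sum_{r\ge1}(-\tfrac12)^r\cos r\phi\Big\}. \tag{A5}$$

Every polynomial in $u$ of degree less than $k$ is orthogonal to $\cos k\phi$. We index the two models by $\iota\in\{0,1\}$.

**Step 1. Construction for part (a).**

Let $k\ge2$ be even. Given the variables of the original model, draw $\phi_{jt}$ independently with density

$$\{1+\iota\,x_{jt}'\gamma\cos k\phi\}/2\pi .$$

Replace product $j$ by two twins with the same $(x_{jt},z_{jt})$ and mean utilities $\delta_{jt}+\ln\{(1\pm u_{jt})/2\}$. The twins have probabilities $s_{jt}(1\pm u_{jt})/2$, and the outside share is unchanged. The share bounds therefore persist. The functional $\langle s,\cdot\rangle$ is unchanged, and so is $h$ at every $\sigma$. This proves the claim about $g(\theta)-g(\theta_0)$.

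By (A5), the conditional mean of $\ln(1\pm u_{jt})$ is

$$-\ln\tfrac54-\iota\,\varepsilon\,x_{jt}'\gamma,\qquad \varepsilon=2^{-k}/k .$$

Absorb the constant in the intercept or the market effects. The twins then follow (1) with coefficient vector $\beta-\iota\varepsilon\gamma$. Their unobserved quality is $\xi_{jt}$ plus a bounded shock that is conditionally centered and independent across pairs. Thus (A) holds, and $g(\theta_0)$ changes by $O_p((JT)^{-1/2})$.

**Step 2. Distance between the two models.**

The original variables and the total sales of each pair have the same joint distribution in both models. Given these and $\phi$, a pair's total $N$ is divided binomially with probability $(1+u)/2$. The probability of each division is a polynomial of degree at most $N$ in $u$. So the two data distributions coincide on the event that every total is less than $k$.

If $k>n$, this event is certain. Otherwise, a union bound and the binomial tail bound show that it fails with probability at most $JT\,(Cn/Jk)^k$.

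Put $y=(J/n)\ln(JT)\ge1$, and suppose that $k\ge C_2\ln(JT)/\ln(e+y)$. Then

$$Jk/n\ge C_2\,y/\ln(e+y)\ge cC_2\sqrt{e+y}.$$

For large $C_2$, the failure probability is at most $JT\,(e+y)^{-k/2}\le1/(JT)$.

Choose the smallest even $k$ exceeding $\min\{n,\ C_2\ln(JT)/\ln(e+y)\}$. Then $k\le C_2\ell+2$. Since $JT\ge2$, $\ell$ is bounded away from zero, and so $\varepsilon\ge e^{-C\ell}$.

**Step 3. Part (b).**

Take the logit model with $x_j=z_j=(1,d_j)$, where $d_j=1$ for half of the products and $d_j=0$ for the rest. Let $k=n+2$. Draw one $\phi_t$ per market, independently, with density $(1+\iota\cos k\phi)/2\pi$. Set

$$s_{0t}=\frac{1+u_t}3,\qquad s_{jt}=\frac{2(1-d_ju_t)}{3J}.$$

The probability of any sales vector is a polynomial in $u_t$ of degree at most $n$. So the data have the same distribution in both models.

By (A5), $\mu_\iota=\mathbb E(1+u_t)^{-1}=\frac53(1+\iota2^{-k})$. The mean of $Js_{jt}/s_{0t}$ is $2\mu_\iota$ when $d_j=0$ and $2(2\mu_\iota-1)$ when $d_j=1$. Condition (M) therefore holds with intercept $\ln(2\mu_\iota)$ and slope $\ln(2-1/\mu_\iota)$.

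The derivative of the slope in $\mu$ is $1/\{\mu(2\mu-1)\}$, which exceeds $3/20$ on $[5/3,25/12]$. The two slopes thus differ by at least $2^{-k-2}=2^{-n-4}$.

The outside share is at least $1/15$. Markets are independent, and $e^{\xi_{jt}}$ is bounded above and away from zero. The moments are an invertible linear transformation of two group averages, each equal to a positive multiple of $e^{-x_j'\beta}$ minus one. Hence Assumption 3 holds as $T\to\infty$, with $\rho=\sqrt T$, on any compact convex $\Theta$ that keeps both parameter values away from its boundary. Q.E.D.

## References

Aguirregabiria, V., H. Liu and Y. Luo (2026): "Nested Pseudo-GMM Estimation of Demand for Differentiated Products," arXiv:2602.05137.

Berry, S. (1994): "Estimating Discrete-Choice Models of Product Differentiation," *RAND Journal of Economics*, 25.

Berry, S., J. Levinsohn and A. Pakes (1995): "Automobile Prices in Market Equilibrium," *Econometrica*, 63.

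Berry, S., O. Linton and A. Pakes (2004): "Limit Theorems for Estimating the Parameters of Differentiated Product Demand Systems," *Review of Economic Studies*, 71.

Bonnet, O., A. Galichon, Y.-W. Hsieh, K. O'Hara and M. Shum (2022): "Yogurts Choose Consumers? Estimation of Random-Utility Models via Two-Sided Matching," *Review of Economic Studies*, 89.

Carlier, G., L. Chizat and M. Laborde (2024): "Displacement Smoothness of Entropic Optimal Transport," *ESAIM: Control, Optimisation and Calculus of Variations*, 30.

Dubé, J.-P., A. Hortaçsu and J. Joo (2021): "Random-Coefficients Logit Demand Estimation with Zero-Valued Market Shares," *Marketing Science*, 40.

Freyberger, J. (2015): "Asymptotic Theory for Differentiated Products Demand Models with Many Markets," *Journal of Econometrics*, 185.

Gandhi, A., Z. Lu and X. Shi (2023): "Estimating Demand for Differentiated Products with Zeroes in Market Share Data," *Quantitative Economics*, 14.

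Genevay, A., L. Chizat, F. Bach, M. Cuturi and G. Peyré (2019): "Sample Complexity of Sinkhorn Divergences," *AISTATS*.

Goldfeld, Z., K. Kato, G. Rioux and R. Sadhu (2024): "Limit Theorems for Entropic Optimal Transport Maps and Sinkhorn Divergence," *Electronic Journal of Statistics*, 18.

Grassberger, P. (1988): "Finite Sample Corrections to Entropy and Dimension Estimates," *Physics Letters A*, 128.

Jiao, J., K. Venkat, Y. Han and T. Weissman (2015): "Minimax Estimation of Functionals of Discrete Distributions," *IEEE Transactions on Information Theory*, 61.

Jin, H. and T. Xie (2026): "Conditional-Moment Estimation and Inference in the BLP Model," arXiv:2609.15736.

Koltchinskii, V. and M. Li (2023): "Functional Estimation in High-Dimensional and Infinite-Dimensional Models," arXiv preprint.

Lepski, O., A. Nemirovski and V. Spokoiny (1999): "On Estimation of the $L_r$ Norm of a Regression Function," *Probability Theory and Related Fields*, 113.

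Lu, Z., X. Shi and J. Tao (2023): "Semi-Nonparametric Estimation of Random Coefficients Logit Model for Aggregate Demand," *Journal of Econometrics*, 235.

Lu, Z. and K. Shimizu (2025): "Estimating Discrete Choice Demand Models with Sparse Market-Product Shocks," arXiv:2501.02381.

Mullahy, J. (1997): "Instrumental-Variable Estimation of Count Data Models: Applications to Models of Cigarette Smoking Behavior," *Review of Economics and Statistics*, 79.

Robins, J., L. Li, E. Tchetgen and A. van der Vaart (2008): "Higher Order Influence Functions and Minimax Estimation of Nonlinear Functionals," *IMS Collections*, 2.

Santos Silva, J. and S. Tenreyro (2006): "The Log of Gravity," *Review of Economics and Statistics*, 88.

Wu, Y. and P. Yang (2016): "Minimax Rates of Entropy Estimation on Large Alphabets via Best Polynomial Approximation," *IEEE Transactions on Information Theory*, 62.
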